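# An unconditionally stable second-order loosely coupled scheme for incompressible fluid–thick-structure interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** A time-stepping scheme for fluid–structure interaction is *loosely coupled* if it solves the fluid and the solid separately, without subiterations. For an incompressible fluid and a thick elastic solid, the best proved mesh-uniform order of an unconditionally stable scheme of this kind is one. We give a scheme with one fluid solve and one solid solve per step that is energy stable for every time step, mesh size and density ratio. It converges with order two, uniformly in the mesh. We also prove a sharp stability threshold, treat Navier–Stokes convection, and obtain every even order by extrapolation. The threshold is stated through a minimal-extension impedance, as used in Robin–Schwarz theory.

## 1. Introduction

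### Previous results

Let $\tau$ be the time step and $h$ the mesh size. Naive explicit coupling can be unstable for every $\tau$ because of the added-mass effect [5]. The standard model for this difficulty couples the Stokes equations to linear elastodynamics across a fixed interface. The early stable schemes [6, 7] have splitting errors containing negative powers of $h$. The following mesh-uniform bounds are known for unconditionally stable schemes.

| Work | Error in time |
|---|---|
| Burman, Durst, Fernández, Guzmán [8] | $O(\tau^{1/2})$ |
| The same authors and Ruz [9] | $O(\tau\sqrt{1+\log(1/\tau)})$ |
| Guo and Richter [10], December 2026 | $O(\tau)$ |
| He, Wick, Yue, Zheng [11], December 2026 | $O(\tau)$ |

Fernández and Landajuela [12] described second-order explicit coupling as an open problem in 2014. The second-order results known to us concern other models or carry restrictions:

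- The schemes in [13, 14] treat thin structures.
- The thick-structure scheme in [15] uses subiterations.
- The added-mass partitioned scheme [16] is supported by normal-mode analysis of model problems.
- For Stokes–Biot coupling, whose interface allows slip and filtration, [18] proves second order under a CFL condition, and [19] proves unconditional stability of a BDF2 scheme.
- The paper [17] calls a higher-order method for fluid–structure interaction its "ultimate goal". It proves second order for two coupled heat equations, under an assumption verified for a special geometry.

### What is new

For the standard thick-structure model we prove:

1. Unconditional energy stability with a sharp threshold (Theorem 1).
2. The energy-norm error bound $O(\tau^2+h^r)$ for elements of degree $r$, with no relation between $\tau$ and $h$. The time error needs no spatial regularity beyond $H^1$ (Theorem 2).
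3. The same order with Navier–Stokes convection (Theorem 3).
4. Every even order, including for the pressure, for smoothly started motion (Theorem 4).

To our knowledge these are the first mesh-uniform convergence results above first order for an unconditionally stable loosely coupled scheme for this model.

### Related ideas

Pechstein [1, §§4 and 6.4], building on [2, 3, 4], measures Robin data on the *natural* trace space. There the trace has a bounded right inverse, and the interface flux is the subdomain residual tested with an extension. The impedance can be the minimal-extension norm. The pseudo-energy argument then needs no regularity.

We use the same flux representation and impedance, and the interface term in our energy can be written as a difference of pseudo-energies. The Robin schemes in [8, 10, 11] store a separate interface energy of size $O(\tau)$. With the minimal-extension impedance, the interface pseudo-energies are instead bounded by the bulk energies, once these are modified by $O(\tau^2)$.

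Several other ingredients are known. Half-step staggering is used in aeroelasticity [20]. Stabilizations of leapfrog couplings of size $O(\tau^2)$ appear in [21, 22]. Passing velocity to the solid and traction to the fluid is the "anti-traditional" exchange of [16]. Our subsolvers are Newmark's method and the shifted Crank–Nicolson method [23].

## 2. The model and the scheme

Let $\Omega_f,\Omega_s\subset\mathbb R^d$, $d\in\{2,3\}$, be disjoint bounded connected Lipschitz polytopes. The interface $\Sigma=\partial\Omega_f\cap\partial\Omega_s$ and the Dirichlet parts $\Gamma_i\subset\partial\Omega_i$ are nonempty finite unions of closed $(d-1)$-simplices. We assume that each $\Gamma_i\cap\Sigma$ has surface measure zero and that $\Gamma_s\cap\Sigma\subset\Gamma_f$. This includes the usual case $\Gamma_i=\overline{\partial\Omega_i\setminus\Sigma}$.

Put $H_i=\{v\in H^1(\Omega_i)^d: v|_{\Gamma_i}=0\}$, and let $\varepsilon$ be the symmetric gradient. For $\rho_f,\rho_s,\mu,L_1>0$ and $L_2\ge0$, define

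$$
(u,v)_f=\rho_f\int_{\Omega_f}u\cdot v,\qquad e(u,v)=\int_{\Omega_f}\varepsilon(u):\varepsilon(v),
$$

$$
(\eta,\xi)_s=\rho_s\int_{\Omega_s}\eta\cdot\xi,\qquad
k(\eta,\xi)=\int_{\Omega_s}2L_1\,\varepsilon(\eta):\varepsilon(\xi)+L_2\operatorname{div}\eta\operatorname{div}\xi .
$$

The associated norms are $\|\cdot\|_f,\|\cdot\|_e,\|\cdot\|_s,\|\cdot\|_k$. We write $\|\cdot\|_0$ and $\|\cdot\|_1$ for the $L^2$ and $H^1$ norms, and $\|\cdot\|_*$ for the norm dual to $\|\cdot\|_1$. By Korn's inequality, $\|\cdot\|_e$ and $\|\cdot\|_k$ are equivalent to $\|\cdot\|_1$.

The problem is to find $u(t)\in H_f$, $p(t)\in L^2(\Omega_f)$ and $\eta(t)\in H_s$ with $\operatorname{div}u=0$, $u=\eta_t$ on $\Sigma$, and

$$
(u_t,v)_f+2\mu e(u,v)-(p,\operatorname{div}v)+(\eta_{tt},\xi)_s+k(\eta,\xi)=F_f(v)+F_s(\xi) \tag{1}
$$

for all $(v,\xi)\in H_f\times H_s$ with $v=\xi$ on $\Sigma$. We assume $F_f\in C([0,T];H_f')$ and $F_s\in C^1([0,T];H_s')$.

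### Spaces

Let $V_i\subset H_i$ be Lagrange spaces of degree $r$ on shape-regular simplicial meshes that match on $\Sigma$ and resolve $\Gamma_i$. Let $Q\subset L^2(\Omega_f)$ be such that $(V_f,Q)$ is uniformly inf-sup stable, as for Taylor–Hood elements. We also allow the case "$h=0$", where $V_i=H_i$ and $Q=L^2(\Omega_f)$. Set

$$
Z=\{v\in V_f:(q,\operatorname{div}v)=0\ \ \forall q\in Q\},
$$

$$
\mathcal W=\{(v,\xi)\in V_f\times V_s: v=\xi\text{ on }\Sigma\},\qquad \mathcal V=\mathcal W\cap(Z\times V_s).
$$

**Lemma 1.** There is a linear map $E:V_f\to V_s$ with $Ev=v$ on $\Sigma$ and

$$
\|Ev\|_0\le C_0\|v\|_0,\qquad \|\varepsilon(Ev)\|_0\le C_1\|v\|_e .
$$

The constants depend only on the geometry, $r$, and shape regularity.

The proof is in the appendix.

### The scheme

Fix $b,\kappa>0$ and put

$$
\beta=b+\tfrac14,\qquad g(u,v)=(u,v)_f+\kappa\tau^2e(u,v),\qquad \bar u^n=\tfrac12(u^{n+1/2}+u^{n-1/2}).
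$$

The solid displacement, velocity and acceleration $\eta^n,w^n,a^n\in V_s$ live at $t_n=n\tau$. Write $F_i^n=F_i(t_n)$ and define the solid reaction

$$
\lambda^n(v)=(a^n,Ev)_s+k(\eta^n,Ev)-F_s^n(Ev). \tag{2}
$$

**Fluid step.** Find $u^{n+1/2}\in Z$ and $p^n\in Q$ such that, for all $v\in V_f$,

$$
\tfrac1\tau g(u^{n+1/2}-u^{n-1/2},v)+2\mu e(\bar u^n,v)-(p^n,\operatorname{div}v)=F_f^n(v)-\lambda^n(v). \tag{3}
$$

**Solid step.** Find $\eta^{n+1},w^{n+1},a^{n+1}\in V_s$ such that

$$
w^{n+1}-w^n=\tfrac\tau2(a^n+a^{n+1}),\qquad
\eta^{n+1}-\eta^n=\tfrac\tau2(w^n+w^{n+1})+b\tau^2(a^{n+1}-a^n), \tag{4}
$$

$$
\eta^{n+1}=\eta^n+\tau u^{n+1/2}\quad\text{on }\Sigma, \tag{5}
$$

$$
(a^{n+1},\xi)_s+k(\eta^{n+1},\xi)=F_s^{n+1}(\xi)\quad\text{for all }\xi\in V_s\text{ with }\xi|_\Sigma=0. \tag{6}
$$

**Start.** Take $\eta^0,w^0,a^0$ satisfying (6) at level $0$, and take $u^0\in Z$. In the first fluid step set $u^{-1/2}=2u^0-u^{1/2}$, so that $\bar u^0=u^0$.

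The solid step is Newmark's method with parameters $(\beta,\frac12)$. It is a Dirichlet problem for the coercive form $(\beta\tau^2)^{-1}(\cdot,\cdot)_s+k$. The fluid step is the $\theta$-method with $\theta=\frac12+\kappa\tau/(2\mu)$ and traction data. Both steps are uniquely solvable.

By (6), any extension of $v|_\Sigma$ gives the same value in (2). Thus $\lambda^n$ is the usual vector of nodal reaction forces, and $E$ is never computed.

After the pressure is eliminated, (3) and (6) at level $n$ are equivalent to

$$
\tfrac1\tau g(u^{n+1/2}-u^{n-1/2},v)+2\mu e(\bar u^n,v)+(a^n,\xi)_s+k(\eta^n,\xi)=F_f^n(v)+F_s^n(\xi) \tag{7}
$$

for all $(v,\xi)\in\mathcal V$.

## 3. Results

Define the energies

$$
S^n=\|w^n\|_s^2+\|\eta^n\|_k^2+b\tau^2\|a^n\|_s^2,\qquad \mathcal N^n=S^n+\|u^{n-1/2}\|_g^2 .
$$

Define the minimal-extension impedance $M$ and the impedance ratio $\vartheta$ by

$$
M(v)=\min_{\xi\in V_s,\ \xi=v\text{ on }\Sigma}\Big(\tfrac1b\|\xi\|_s^2+\tau^2\|\xi\|_k^2\Big),\qquad
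\vartheta=\sup_{0\ne v\in Z}\frac{\sqrt{M(v)}}{2\|v\|_g}.
$$

Our parameter choice is

$$
b\ge C_0^2\,\rho_s/\rho_f,\qquad \kappa\ge C_1^2\,(2L_1+dL_2). \tag{P}
$$

It does not involve $\tau$, $h$ or $\mu$.

**Theorem 1 (stability).** Let the loads vanish. Let $\tau>0$ and $\mu\ge0$ be arbitrary.

(a) Condition (P) implies $\vartheta\le\frac12$.

(b) If $\vartheta<1$, then for every $n$,

$$
(1-\vartheta)\,\mathcal N^n+4\mu\tau\sum_{j<n}\|\bar u^j\|_e^2\le(1+\vartheta)\,\mathcal N^0 .
$$

Moreover $\|u^{-1/2}\|_g\le\|u^0\|_g+\vartheta\sqrt{S^0}+\mu\kappa^{-1/2}\|u^0\|_e$.

(c) If $h>0$ and $\vartheta>1$, the scheme has an exponentially growing solution.

For the remaining results assume (P) and $\mu>0$, and normalize $\tau\le1\le T$. Let $N\tau\le T$. Constants $C$ may depend on the geometry, $r$, shape regularity, the inf-sup constant, and $\rho_f,\mu,L_1,L_2,b,\kappa$. They do not depend on $\tau$, $h$, $T$, or on $\rho_s$ subject to (P). In particular they stay bounded in the added-mass limit $\rho_s\to0$.

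**Theorem 2 (second order).** Suppose a solution of (1) satisfies

$$
U:=(u,\eta_t)\in C^2([0,T];H^1)\cap C^3([0,T];L^2),\qquad p\in C([0,T];L^2).
$$

Let $K_U$ be the norm of $U$ in this intersection, and put

$$
\mathcal A_h=\operatorname{dist}_{H^1}(\eta(0),V_s)+\max_{[0,T]}\big[\operatorname{dist}_{H^1}(U,\mathcal W)+\operatorname{dist}_{H^1}(U_t,\mathcal W)+\operatorname{dist}_{L^2}(p,Q)\big].
$$

Let $u^0,w^0$ be the $H^1$-projections of $u(0),\eta_t(0)$ onto $Z,V_s$. Let $\eta^0$ be the $k$-projection of $\eta(0)$, and $a^0$ the $L^2$-projection of $\eta_{tt}(0)$, onto $V_s$. Then

$$
\begin{aligned}
&\max_{n<N}\Big(\|u(t_n)-\bar u^n\|_f+\|\eta_t(t_n)-w^n\|_s+\|\eta(t_n)-\eta^n\|_1\Big)\\
&\qquad+\Big(\tau\sum_{n<N}\|u(t_n)-\bar u^n\|_1^2\Big)^{1/2}\le C\,T\,(K_U\tau^2+\mathcal A_h).
\end{aligned}\tag{8}
$$

These starting values satisfy (6) by (1), and $\eta_{tt}(0)$ is given by the solid equation. For $h=0$ we have $\mathcal A_h=0$. For Taylor–Hood elements and solutions smooth on each subdomain, interpolation gives $\mathcal A_h=O(h^r)$.

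For convection we use the energy-conserving form

$$
c(z;u,v)=\frac{\rho_f}2\int_{\Omega_f}(z\cdot\nabla u)\cdot v-(z\cdot\nabla v)\cdot u .
$$

**Theorem 3 (Navier–Stokes).** Add $c(u;u,v)$ to the left side of (1) and $c(z^n;\bar u^n,v)$ to the left side of (3), where

$$
z^0=u^0,\qquad z^1=2u^{1/2}-u^0,\qquad z^n=2\bar u^{n-1}-\bar u^{n-2}\quad(n\ge2).
$$

For zero loads, the energy inequality of Theorem 1(b) still holds. Under the hypotheses of Theorem 2 and $u\in C([0,T];W^{1,3}\cap L^\infty)$, the left side of (8) is at most $C'(\tau^2+\mathcal A_h)$. The constant $C'$ also depends on $T$, the data and the solution, but not on $\tau$ or $h$.

For the last result write $O_\tau^n=(\bar u^n,p^n,\eta^n,w^n)$, with norm $\|\bar u\|_1+\|p\|_0+\|\eta\|_1+\|w\|_s$.

**Theorem 4 (every even order).** Let $J\ge1$. Suppose $F=(F_f,F_s)$ vanishes for $t\le0$ and has bounded continuous derivatives up to order $5J+7$ on $\mathbb R$, with values in $H_f'\times H_s'$. Start the linear scheme from zero. Let $O(t)=(u,p,\eta,\eta_t)$ be the time-continuous Galerkin solution of (1) in $V_f,Q,V_s$, started from rest. With $c_j=\prod_{1\le i\le J,\,i\ne j}j^2/(j^2-i^2)$,

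$$
\Big\|O(t_n)-\sum_{j=1}^Jc_j\,O_{\tau/j}^{jn}\Big\|\le C_J\,e^{t_n}\,\tau^{2J}\,\|F\|_{C^{5J+7}},
$$

uniformly in $h\ge0$.

This method uses $J(J+1)/2$ fluid solves and as many solid solves per step. It is a fixed combination of independent stable runs, so it is unconditionally stable.

## 4. Proof of Theorem 1

### The energy identity

Allow general loads. Pair the second relation in (4) with $a^n+a^{n+1}$ and use the first relation. This gives

$$
S^{n+1}-S^n=(a^n+a^{n+1},\eta^{n+1}-\eta^n)_s+k(\eta^n+\eta^{n+1},\eta^{n+1}-\eta^n).
$$

By (5), $\eta^{n+1}-\eta^n$ extends the trace of $\tau u^{n+1/2}$. Hence

$$
S^{n+1}-S^n=(F_s^n+F_s^{n+1})(\eta^{n+1}-\eta^n)+\tau(\lambda^n+\lambda^{n+1})(u^{n+1/2}).
$$

Testing (3) with $2\tau\bar u^n$ gives

$$
\|u^{n+1/2}\|_g^2-\|u^{n-1/2}\|_g^2+4\mu\tau\|\bar u^n\|_e^2=2\tau F_f^n(\bar u^n)-\tau\lambda^n(u^{n+1/2}+u^{n-1/2}).
$$

Add these identities and set $\mathcal E^n=\mathcal N^n-\tau\lambda^n(u^{n-1/2})$. The terms $\lambda^n(u^{n+1/2})$ cancel, leaving

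$$
\mathcal E^{n+1}-\mathcal E^n+4\mu\tau\|\bar u^n\|_e^2=2\tau F_f^n(\bar u^n)+(F_s^n+F_s^{n+1})(\eta^{n+1}-\eta^n). \tag{9}
$$

### Parts (a) and (b)

Lemma 1, condition (P) and $\|\xi\|_k^2\le(2L_1+dL_2)\|\varepsilon(\xi)\|_0^2$ give

$$
M(v)\le\tfrac1b\|Ev\|_s^2+\tau^2\|Ev\|_k^2\le\|v\|_g^2. \tag{10}
$$

This proves (a).

For zero loads, evaluate (2) with the extension that attains $M(v)$. Cauchy–Schwarz gives the central estimate

$$
\tau|\lambda^n(v)|\le\big(b\tau^2\|a^n\|_s^2+\|\eta^n\|_k^2\big)^{1/2}\sqrt{M(v)}\le2\vartheta\sqrt{S^n}\,\|v\|_g\qquad(v\in Z). \tag{11}
$$

Thus $|\mathcal E^n-\mathcal N^n|\le\vartheta\mathcal N^n$. Summing (9) proves the energy inequality.

Put $z=u^{1/2}-u^0=u^0-u^{-1/2}$. Testing the first fluid step with $\tau z$ gives

$$
2\|z\|_g^2=\tau\big[F_f^0(z)-\lambda^0(z)-2\mu e(u^0,z)\big]. \tag{12}
$$

The starting bound follows from (11) and $\tau\|z\|_e\le\kappa^{-1/2}\|z\|_g$.

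*Relation to pseudo-energy.* Let $\mathsf M$ be the Riesz map of the trace norm $\sqrt M$, and let $\gamma=u^{n-1/2}|_\Sigma$. Then

$$
-\tau\lambda^n(\gamma)=\tfrac12\|\tau\lambda^n-\tfrac12\mathsf M\gamma\|_{\mathsf M^{-1}}^2-\tfrac12\|\tau\lambda^n+\tfrac12\mathsf M\gamma\|_{\mathsf M^{-1}}^2 .
$$

So the interface term in $\mathcal E^n$ is the difference of the outgoing and incoming pseudo-energies in the sense of [1, 2]. Estimate (11) bounds it by bulk energy.

### A representation of Newmark sequences

For a function $y$ of time define

$$
\partial y(t)=\frac{y(t+\frac\tau2)-y(t-\frac\tau2)}\tau,\qquad
\mathsf m y(t)=\frac{y(t+\frac\tau2)+y(t-\frac\tau2)}2,\qquad A=1+\beta\tau^2\partial^2 .
$$

Relations (4) say $\partial w=\mathsf ma$ and $\partial\eta=\mathsf mw+b\tau^2\partial a$. Since $A=\mathsf m^2+b\tau^2\partial^2$, they are satisfied by

$$
\eta=Ay,\qquad w=\mathsf m\partial y,\qquad a=\partial^2y. \tag{13}
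$$

At the times $t_n$, these formulas use only the values $y(t_j)$.

### Part (c)

For $x\ge1$ let $q=x+2+x^{-1}$. On $Z$ consider the quadratic form

$$
G_x(v)=q\|v\|_g^2+\mu\tau(x-x^{-1})\|v\|_e^2-\min_{\xi=v\text{ on }\Sigma}\Big(\frac q{\beta q-1}\|\xi\|_s^2+\tau^2\|\xi\|_k^2\Big).
$$

We have $G_1(v)=4\|v\|_g^2-M(v)$, which is negative for some $v$ because $\vartheta>1$. The minimum is at most $M(v)$ for all $x$, so $G_x$ is positive definite for large $x$. By continuity of the smallest eigenvalue, some $G_x$ with $x>1$ has a kernel vector $v\ne0$.

Let $\xi$ be the corresponding minimizer and put $\zeta=-x$. Define

$$
u^{n+1/2}=\frac{\zeta^{n+1}-\zeta^n}\tau\,v,\qquad y(t_n)=\frac{\zeta^n\xi}{1-\beta q},
$$

and use (13). Then $\eta^n=\zeta^n\xi$ and $\tau^2a^n=q\zeta^n\xi/(\beta q-1)$, so (4) and (5) hold.

Test (7) with $(v',\xi')\in\mathcal V$. By minimality of $\xi$, the solid terms depend only on the trace of $\xi'$. The left side therefore equals $-\zeta^n\tau^{-2}G_x(v,v')=0$, where $G_x(\cdot,\cdot)$ is the polarized form. This solution grows like $x^n$. ∎

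## 5. Proof of Theorem 2

**Lemma 2.** Assume (P). Let sequences with $u^{n\pm1/2}\in Z$ satisfy (4), (5) and (7), with $F_s^n=(f^n,\cdot)_s+\Phi^n$. Put

$$
D=\|\Phi^0\|_*+\sum_{n<N}\|\Phi^{n+1}-\Phi^n\|_*+\tau\sum_{n\le N}\|f^n\|_s .
$$

Then, for $m\le N$,

$$
\max_{n\le m}\mathcal N^n+\tau\sum_{n<m}\|\bar u^n\|_1^2\le C\Big(S^0+\|\bar u^0\|_1^2+\|F_f^0\|_*^2+\tau\sum_{n<m}\|F_f^n\|_*^2+D^2\Big).
$$

*Proof.* Let $Y^2=\max_{n\le m}\mathcal N^n$. From (2) and (10),

$$
\tau|\lambda^n(v)|\le(\sqrt{S^n}+CD)\|v\|_g. \tag{14}
$$

Hence $|\mathcal E^n-\mathcal N^n|\le\frac12\mathcal N^n+CDY$.

Sum (9) over $n<l$, where $l\le m$. By (4),

$$
\|\eta^{n+1}-\eta^n\|_s\le\tau(1+2\sqrt b)\,Y,
$$

so the terms containing $f^n$ total at most $CDY$. The terms containing $\Phi^n$ sum to

$$
2\Phi^l(\eta^l)-2\Phi^0(\eta^0)-\sum_{n<l}(\Phi^{n+1}-\Phi^n)(\eta^n+\eta^{n+1}),
$$

which is also at most $CDY$. Young's and Korn's inequalities give

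$$
2F_f^n(\bar u^n)\le2\mu\|\bar u^n\|_e^2+C\|F_f^n\|_*^2 .
$$

Maximizing over $l$ and absorbing $CDY$, we obtain

$$
Y^2+\tau\sum_{n<m}\|\bar u^n\|_1^2\le C\Big(\mathcal N^0+\tau\sum_{n<m}\|F_f^n\|_*^2+D^2\Big).
$$

Finally, (12) with $u^0=\bar u^0$, estimate (14), and $\tau\|z\|_1\le C\|z\|_g$ give

$$
\mathcal N^0\le C\big(S^0+\|\bar u^0\|_1^2+\|F_f^0\|_*^2+D^2\big).\qquad∎
$$

### Comparison sequences

Write $\delta=K_U\tau^2+\mathcal A_h$, and let $P$ be the $H^1$-orthogonal projection onto $\mathcal V$.

The pair $(\mathcal W,Q)$ is uniformly inf-sup stable, as one sees by testing with $(v,Ev)$. For a field with divergence-free fluid component, the distance to $\mathcal V$ is therefore at most $C$ times the distance to $\mathcal W$ [24, Ch. II, §1]. Thus

$$
\|(I-P)U\|_{C^1([0,T];H^1)}\le C\mathcal A_h .
$$

Extend $U$ to all $t\in\mathbb R$ by higher-order reflection and a cutoff. This operation commutes with $P$. It preserves the preceding bound and the norm $K_U$, up to an absolute factor. Define

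$$
y(t)=(0,\eta(0))+\int_0^tU,\qquad y_h(t)=(0,\eta^0)+\int_0^tPU,\qquad \omega=y_h-y .
$$

The quotients $\partial\omega$ and $\partial^2\omega$ are averages of $\omega'$ and $\omega''$. Hence, uniformly in time,

$$
\|\omega(0)\|_1+\|\omega'\|_1+\|\partial\omega\|_1+\|\partial^2\omega\|_1\le C\mathcal A_h. \tag{15}
$$

Taylor's formula gives, also uniformly in time,

$$
\begin{aligned}
\|A\partial^2y-y''\|_0+\|\partial^2y-y''\|_0&\le CK_U\tau^2,\\
\|A\mathsf m\partial y-y'\|_1+\|A\partial y-y'\|_1+\|\mathsf m\partial y-y'\|_1&\le CK_U\tau^2,\\
\|\partial^2y\|_1+\|\partial^3y\|_1&\le CK_U .
\end{aligned}\tag{16}
$$

The operators $A$ and $\mathsf m$ are bounded in the supremum norm, independently of $\tau$.

Writing $y_h=(y_{h,f},y_{h,s})$, set

$$
\tilde u=A\partial y_{h,f},\qquad \tilde\eta=Ay_{h,s},\qquad \tilde w=\mathsf m\partial y_{h,s},\qquad \tilde a=\partial^2y_{h,s}.
$$

Sample $\tilde u$ at half steps and the other fields at integer steps. By (13), they satisfy (4) exactly. Since $A\partial y_h(t)\in\mathcal V$, they also satisfy (5) exactly, and $\tilde u\in Z$. There is therefore no interface residual to estimate.

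### Residuals

Subtract the computed sequences from the comparison sequences and use (1) at $t_n$. The differences satisfy (4), (5) and (7) with the following loads, all evaluated at $t_n$:

$$
\begin{aligned}
F_f^n(v)={}&(A\partial^2y_{h,f}-u_t,v)_f+\kappa\tau^2e(A\partial^2y_{h,f},v)\\
&+2\mu e(A\mathsf m\partial y_{h,f}-u,v)+(p-\pi,\operatorname{div}v),\\
f^n={}&\partial^2y_{h,s}-\eta_{tt},\\
\Phi^n(\xi)={}&k(\beta\tau^2\partial^2y_s+A\omega_s,\xi).
\end{aligned}
$$

Here $\pi$ is the best approximation of $p$ in $Q$. It can be inserted because $v\in Z$.

By (15) and (16),

$$
\|F_f^n\|_*+\|f^n\|_s+\|\Phi^0\|_*+\tau^{-1}\|\Phi^{n+1}-\Phi^n\|_*\le C\delta .
$$

Thus $D\le CT\delta$.

At the initial time, $\tilde\eta(0)-\eta^0=\beta\tau^2\partial^2y_{h,s}(0)$. The choice of starting values, with (15) and (16), gives

$$
\|\tilde\eta(0)-\eta^0\|_1+\|\tilde w(0)-w^0\|_s+\|\tilde a(0)-a^0\|_s+\|\mathsf m\tilde u(0)-u^0\|_1\le C\delta .
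$$

Lemma 2 now bounds the differences by $CT\delta$ in the norms of (8). By (15) and (16), the comparison sequences are within $CT\delta$ of the exact solution in the same norms. The triangle inequality proves (8). ∎

## 6. Proof of Theorem 3

In this section constants may depend on $T$, the data and the solution.

Since $c(z;v,v)=0$, each fluid step remains uniquely solvable and (9) is unchanged. This proves the energy inequality. Lemma 2 also remains valid, provided the convective term at $n=0$ is included in $F_f^0$.

Apply Lemma 2 to the computed solution. It bounds $\mathcal N^n$ and $\tau\sum\|\bar u^n\|_1^2$. We also have

$$
\tau\|v\|_{L^3}^2\le C\tau\|v\|_0\|v\|_1\le C\|v\|_g^2,
$$

which controls the term $u^{1/2}$ in $z^1$. Hence

$$
\tau\sum_{n<N}\|z^n\|_{L^3}^2\le C. \tag{17}
$$

Use the comparison sequences of Section 5. The left side of the error equation gains $c(z^n;\mathsf m\tilde u(t_n)-\bar u^n,v)$. This term vanishes in the energy identity, and at $n=0$ its dual norm is at most $C\delta$. The right side gains

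$$
R^n(v)=c(z^n;\mathsf m\tilde u(t_n)-u(t_n),v)+c(z^n-u(t_n);u(t_n),v).
$$

Hölder's inequality and $H^1\subset L^6$ give

$$
\|R^n\|_*\le C\delta\|z^n\|_{L^3}+C\|z^n-u(t_n)\|_0\big(\|\nabla u\|_{L^3}+\|u\|_{L^\infty}\big).
$$

Let $Y_n^2$ be the maximum of $\mathcal N^j$ over $j\le n$ for the error sequences. The extrapolation $z^n$ is second-order consistent and uses no velocity later than $u^{n-1/2}$ when $n\ge1$. By (15), (16) and the choice of $u^0$,

$$
\|z^n-u(t_n)\|_0\le C(\delta+Y_n).
$$

Lemma 2 and (17) yield

$$
Y_m^2+\tau\sum_{n<m}\|\mathsf m\tilde u(t_n)-\bar u^n\|_1^2\le C\delta^2+C\tau\sum_{n<m}Y_n^2 .
$$

The last sum excludes $n=m$, so the discrete Gronwall inequality applies without a step restriction. We conclude as in Section 5. ∎

## 7. Proof of Theorem 4

We compare transfer functions, as in convolution quadrature [25]. Complexify all spaces and extend the forms bilinearly. Throughout, $\operatorname{Re}s=1$, and constants may depend on $J$.

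**Step 1: a bound at every frequency.** Extend the discrete solution by zero to negative times. The scheme is linear, causal and invariant under time shifts, so

$$
O_\tau^n=\sum_{m\ge0}K_mF(t_n-m\tau)
$$

for some operators $K_m$.

Apply Lemma 2 to a load $F_0$ acting only at $n=1$. It gives $\sqrt{\mathcal N^n}\le C\|F_0\|_*$ for all $n$. The definition of $\mathcal N^n$ then bounds $\|\bar u^n\|_1$ and $\|a^n\|_s$ by $C\tau^{-1}\|F_0\|_*$. Equation (3) and the inf-sup condition give the same bound for $\|p^n\|_0$.

Thus $\|K_m\|\le C/\tau$, and

$$
\mathcal K_\tau(s)=\sum_{m\ge0}K_me^{-sm\tau}\qquad\text{satisfies}\qquad\|\mathcal K_\tau(s)\|\le C\tau^{-2}. \tag{18}
$$

Laplace inversion gives

$$
O_\tau^n=\frac1{2\pi i}\int_{\operatorname{Re}s=1}e^{st_n}\,\mathcal K_\tau(s)\widehat F(s)\,ds. \tag{19}
$$

**Step 2: analytic dependence on $\tau$.** The response to the load $e^{st_n}F_0$, $n\in\mathbb Z$, is $e^{st_n}\mathcal K_\tau(s)F_0$. Put

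$$
\sigma=\tfrac2\tau\sinh\tfrac{s\tau}2,\qquad \nu=\cosh\tfrac{s\tau}2,\qquad \alpha=1+\beta\tau^2\sigma^2 .
$$

For $|\tau s|$ small, each of $\sigma/s$, $\nu$ and $\alpha$ equals $1+O(|\tau s|^2)$.

Write the response as $u^{n+1/2}=\sigma e^{s(t_n+\tau/2)}x_f$, $\eta^n=e^{st_n}x_s$ and $p^n=e^{st_n}\hat p$. Relation (5) says that $x=(x_f,x_s)\in\mathcal V$. Relations (4) give $a^n=\sigma^2\eta^n/\alpha$ and

$$
\mathcal K_\tau(s)F_0=\big(\nu\sigma x_f,\ \hat p,\ x_s,\ \nu\sigma\alpha^{-1}x_s\big). \tag{20}
$$

The remaining equations are

$$
B_\tau(x;v,\xi)-(\hat p,\operatorname{div}v)=F_0(v,\xi)\qquad\text{for all }(v,\xi)\in\mathcal W,
$$

where

$$
B_\tau(x;v,\xi)=\sigma^2(x_f,v)_f+(\kappa\tau^2\sigma^2+2\mu\nu\sigma)\,e(x_f,v)+\sigma^2\alpha^{-1}(x_s,\xi)_s+k(x_s,\xi).
$$

These coefficients are even holomorphic functions of complex $\tau$ for $|\tau s|\le c$, with $c>0$ small. On that disk,

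$$
\|B_\tau\|\le C|s|^2,\qquad \|B_\tau-B_0\|\le C|\tau|^2|s|^4 .
$$

The form $B_0$ is the Laplace transform of the time-continuous problem. It satisfies

$$
\operatorname{Re}\big(\bar s\,B_0(x;\bar x)\big)=|s|^2\big(\|x_f\|_f^2+\|x_s\|_s^2+2\mu\|x_f\|_e^2\big)+\|x_s\|_k^2\ge c\|x\|_1^2 .
$$

Hence $\|B_0^{-1}\|_{\mathcal V'\to\mathcal V}\le C|s|$. Put $R=c'|s|^{-5/2}$ with $c'>0$ small. A Neumann series shows that $B_\tau^{-1}$ is even, holomorphic and bounded by $C|s|$ on $|\tau|\le R$.

By the inf-sup condition, $\hat p$ is obtained from $B_\tau x-F_0$ by a fixed bounded linear map. So (20) extends $\mathcal K_\tau(s)$ to an even holomorphic function on this disk, bounded by $C|s|^3$. Its value $\mathcal K_0(s)$ is the transfer function of $O(t)$.

**Step 3: extrapolation.** The $c_j$ are the Lagrange weights at $0$ for the nodes $j^{-2}$. Therefore $\sum_jc_j=1$ and $\sum_jc_jj^{-2l}=0$ for $1\le l<J$.

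If $\tau\le R/2$, Cauchy's estimates give

$$
\Big\|\mathcal K_0(s)-\sum_jc_j\mathcal K_{\tau/j}(s)\Big\|\le C|s|^3(\tau/R)^{2J}\le C\tau^{2J}|s|^{5J+3}.
$$

If $\tau>R/2$, then (18) bounds the same expression by

$$
C(|s|^3+\tau^{-2})\le C|s|^5\le C\tau^{2J}|s|^{5J+5}.
$$

Integration by parts gives $\|\widehat F(s)\|_*\le|s|^{-5J-7}\|F\|_{C^{5J+7}}$. Insert these bounds in (19) and in the corresponding formula for $O(t_n)$. The remaining factor $|s|^{-2}$ is integrable on $\operatorname{Re}s=1$. ∎

## 8. Scope

The results concern a fixed interface and a linearly elastic solid, as do the error estimates in [8–11]. We make no claim for moving domains.

Stability is uniform in the physical parameters under (P). The error constants, however, can be large for a very stiff or very heavy solid, or for small viscosity. We have not compared the scheme numerically with the first-order schemes. The time regularity required in Theorem 4 has not been optimized.

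## Appendix: proof of Lemma 1

**The case $h=0$.** Let $E_0$ be Stein's extension from $\Omega_f$, which is bounded in both $L^2$ and $H^1$ [26, Ch. VI]. Multiply it by a fixed cutoff equal to one near both domains and supported in a large ball $B$.

For $v\in H_f$, the function $E_0v$ has zero trace on $\Gamma_f$, so it belongs to $H_0^1(B\setminus\Gamma_f)^d$. Hardy's inequality holds on an open set whose complement is uniformly $2$-fat [27]. This applies here because $\Gamma_f$ is a finite union of $(d-1)$-simplices. Thus

$$
\big\|E_0v/\operatorname{dist}(\cdot,\Gamma_f)\big\|_{L^2(\Omega_s)}\le C\|v\|_1. \tag{21}
$$

On $\Omega_s$ put

$$
d_s=\operatorname{dist}(\cdot,\Gamma_s),\qquad d_f=\operatorname{dist}(\cdot,\overline{\Omega_f}),\qquad \chi=\frac{d_s}{d_s+d_f}.
$$

For two intersecting compact convex polytopes, the distance to their intersection is at most a constant times the sum of the distances to them [28]. For disjoint ones, that sum is bounded below. Decompose $\Gamma_s$ and $\overline{\Omega_f}$ into simplices and use $\Gamma_s\cap\overline{\Omega_f}\subset\Gamma_f$. This gives $\operatorname{dist}(\cdot,\Gamma_f)\le C(d_s+d_f)$, and so

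$$
|\nabla\chi|\le\frac1{d_s+d_f}\le\frac C{\operatorname{dist}(\cdot,\Gamma_f)} .
$$

Define $Ev=\chi E_0v$. This map is bounded in $L^2$ because $0\le\chi\le1$, and in $H^1$ by (21). Outside a set of surface measure zero, $\chi=1$ on $\Sigma$ and $\chi=0$ on $\Gamma_s$. So the traces are correct. Korn's inequality gives the stated strain bound.

**The case $h>0$.** Apply a Scott–Zhang interpolant [29] on $\Omega_s$ to $\chi E_0v$. For nodes on $\Sigma$ or $\Gamma_s$, average over a face in that set. For a node in both sets, either choice gives zero. For every other node, average over an adjacent solid element.

This interpolant is $H^1$-stable and preserves the required piecewise polynomial traces.

It remains to check the $L^2$ bound. A nodal value on $\Sigma$ equals that of $v$, so it is at most $C|K|^{-1/2}\|v\|_{L^2(K)}$ for an adjacent fluid element $K$. Every other nonzero nodal value is at most $C|K|^{-1/2}\|\chi E_0v\|_{L^2(K)}$ for an adjacent solid element $K$. Neighboring elements have comparable size. Squaring and summing gives the bound. ∎
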